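\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\set}[1]{\mathscr{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dmax}{\delta_{\max}}

\title{Rate Distortion with Erased Side-Information at Many Decoders: A Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find, to first order, the rate-distortion function for a non-degraded source with many decoders. Each of $t$ decoders wants its own packet of $m$ symbols, and it sees each of the other packets with probability $p$. The encoder knows all of the side-information, but no decoder knows which packets the others have seen. For lossless reconstruction of $L$-bit packets, the optimal rate is $(2+o(1))\,t\sqrt{L\log(1/p)}$ when $t\gg\sqrt L$ and $\log t\ll L^{1/4}$. For lossy reconstruction, $\sqrt L$ is replaced by the convex envelope of the square root of the packet's ordinary rate-distortion function. Up to constants, the optimal rate is $m+t\sqrt m$ for every $t$. The converses hold for all codes and all blocklengths. They show that packet length limits the gain from serving many decoders with one message, and that an optimal code spends half of its rate describing the erasures.
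\end{abstract}

\section{Introduction}

Wyner and Ziv~\cite{WZ} found the least rate at which a source can be described to a decoder that holds correlated side-information. Kaspi~\cite{Kaspi} and Heegard and Berger~\cite{HB} asked what happens when one description must serve several decoders with different side-information. Timo, Chan and Grant~\cite{TCG} studied the resulting rate-distortion function $R(\mbf d)$ for $t$ decoders, together with the rate region $\set R(\mbf d)$ of the $t$-stage successive-refinement problem. In this paper we determine both, to first order, for a source with independent erasures at the decoders.

\subsection{The Wyner-Ziv Problem with $t$-Decoders}

The function $R(\mbf d)$ is known for degraded side-information~\cite{HB}. It is also known for certain two-decoder problems~\cite{Watanabe,TOW} and for certain index-coding problems~\cite{UW1,UW2}. For general sources there are only bounds. The upper bound claimed in~\cite{HB} was refuted in~\cite{TCG}. Unal and Wagner~\cite{UW2} later found a gap in the proof of its replacement, and they gave new upper and lower bounds.

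Much of the interest in large $t$ comes from \emph{coded multicasting}. Suppose that $k$ decoders each want one packet and each hold the other $k-1$. The modulo-two sum of the $k$ packets then serves all of them. This idea underlies index coding~\cite{BK,BBJK}, coded caching~\cite{MN1,MN2} and coding for erasure broadcast channels with feedback~\cite{GGT}. It can reduce the rate by a factor proportional to $t$.

\subsection{Who Knows the Erasure Pattern?}

A decoder can use a sum of packets only if it knows which packets were added. That choice depends on the side-information of the \emph{other} decoders. The literature on coded multicasting usually makes this information public, or lets the packets grow until the cost of announcing it vanishes. Gatzianas, Georgiadis and Tassiulas~\cite{GGT} account for the cost in a particular coding scheme. At the opposite extreme, Kao, Maddah-Ali and Avestimehr~\cite{KMA} withhold the erasure patterns from the encoder, and in their symmetric problem the large gain disappears.

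We study the case in between. The encoder knows every erasure pattern, as in Kaspi's model~\cite{Kaspi,PDT}, and each decoder knows only its own. This is an ordinary memoryless instance of the problem in~\cite{HB,TCG}. For packets of $m$ symbols and $t\geq m$ decoders, the three cases compare as follows.
\begin{center}
\begin{tabular}{l|c}
A decoder's erasure pattern is known to & Order of the optimal rate\\ \hline
the encoder and all decoders & $m$\\
the encoder and that decoder (this paper) & $t\sqrt m$\\
that decoder only & $tm$
\end{tabular}
\end{center}

Theorem~\ref{thm:main} gives the leading constant in the middle line for arbitrary distortion tuples, and Theorem~\ref{thm:allt} gives the order for every $t$. The code that attains these rates is simple, and the work lies in the converse. The converse must cover nonlinear codes of any length, which need not separate a header from a payload. We are not aware of an earlier converse that quantifies this overhead.

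These results concern one family of sources, and they are asymptotic in $m$. They do not characterise $R(\mbf d)$ for a general source.

\subsection{Paper Outline \& Notation}

Section~\ref{sec:def} defines the problem. Section~\ref{sec:main} gives the results for $R(\mbf d)$, and Section~\ref{sec:sr} gives the result for $\set R(\mbf d)$. Lossless reconstruction is discussed in Section~\ref{sec:lossless}. Theorem~\ref{thm:main} is proved in the appendices.

Logarithms are to base two, and $[t]\triangleq\{1,\ldots,t\}$. Relative entropy is written $D(\cdot\|\cdot)$, and a number in $[0,1]$ stands for the corresponding Bernoulli law. We use the standard bounds
\begin{equation}\label{eq:pinsker}
(a-b)^2\leq D(a\|b)\leq \frac{2(a-b)^2}{b(1-b)}\ .
\end{equation}
If $F$ is a random variable, then $\E_F$ and $H_F$ denote expectation and entropy under the conditional law given $F$. These quantities are functions of $F$.

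\section{Definitions \& Examples}\label{sec:def}

\subsection{The Packet-Erasure Source}

Fix $p\in(0,1)$, a pmf $q$ with full support on a finite alphabet $\set Z$, and a distortion measure $\delta:\set Z\times\hat{\set Z}\to[0,\dmax]$. Here $\hat{\set Z}$ is finite and $\min_{\hat z}\delta(z,\hat z)=0$ for every $z$. We extend $\delta$ to $m$-tuples by averaging over the coordinates. Let $R_q(d)$ be the ordinary rate-distortion function of $(q,\delta)$, and put
\[
\kappa\triangleq\log(1/p)\ .
\]

A \emph{packet} is an element of $\set Z^m$. One source letter is
\[
X=\big(W_1,\ldots,W_t,\ (A_{l,j})_{l\neq j}\big)\ ,
\]
where the packets $W_j$ have law $q^m$, the bits $A_{l,j}$ are Bernoulli$(p)$, and all of these variables are independent. The side-information $Y_l$ consists of the bits $(A_{l,j})_{j\neq l}$ and the packets $W_j$ for which $A_{l,j}=1$. Decoder $l$ wants $W_l$, with distortion measured by $\delta$.

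\subsection{Rate Distortion and Successive Refinement}

The encoder maps $n$ iid letters to indices $M_l\in\set M_l$, $l\in[t]$. Decoder $l$ reconstructs its $n$ packets from $M_1,\ldots,M_l$ and its $n$ letters of side-information. Let $\Delta_l$ be its expected distortion, averaged over these packets.

\begin{definition}
A tuple $\mbf r\in\mathbb R_+^t$ belongs to $\set R(\mbf d)$ if, for every $\epsilon>0$, some code has $n^{-1}\log|\set M_l|\leq r_l+\epsilon$ and $\Delta_l\leq d_l+\epsilon$ for all $l$. The rate-distortion function $R(\mbf d)$ is the least $r$ such that $(r,0,\ldots,0)\in\set R(\mbf d)$.
\end{definition}

\medskip
Rate can always be moved to a channel of lower index~\cite[Sec.~II]{TCG}. When studying $R(\mbf d)$, we may therefore assume that a single index $M\in\set M$ is sent to all decoders. The next two examples give the outer lines of the table above, with $d_l=d$ for all $l$.

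\begin{example}\label{ex:public}
Suppose that every decoder is also told all of the bits $A_{l,j}$. Quantisation followed by the delivery scheme of~\cite{MN2} needs rate
\[
mR_q(d)\sum_{k=1}^t\binom tk p^{k-1}(1-p)^{t-k}\leq \frac{mR_q(d)}{p}\ ,
\]
however many decoders there are. \hfill$\square$
\end{example}

\begin{example}\label{ex:blind}
Suppose instead that the encoder sees only the packets, as in~\cite{KMA}. The distortions are then unchanged if we make $A_{l,j}$ the same for all $l\neq j$. A fraction $1-p$ of the packets is now erased at every decoder, so the rate is at least $(1-p)\,t\,mR_q(d)$. \hfill$\square$
\end{example}

\section{Main Results for $R(\mbf d)$}\label{sec:main}

\subsection{A Square-Root Law}

Let $\psi$ be the largest convex function on $\mathbb R_+$ that does not exceed $\sqrt{R_q}$. It is continuous and non-increasing, and it vanishes for $d\geq\dmax$.

\begin{theorem}\label{thm:main}
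Fix $p$, $q$ and $\delta$, and let $m\to\infty$ with $t=t(m)\geq2$. The following hold uniformly in $\mbf d\in\mathbb R_+^t$.
\begin{enumerate}
\item[(i)] If $t/\sqrt m\to\infty$, then
$\displaystyle R(\mbf d)\leq 2\sqrt{m\kappa}\,\sum_{l=1}^t\psi(d_l)+o(t\sqrt m)$.
\item[(ii)] If $(\log t)/m^{1/4}\to0$, then
$\displaystyle R(\mbf d)\geq 2\sqrt{m\kappa}\,\sum_{l=1}^t\psi(d_l)-o(t\sqrt m)$.
\end{enumerate}
\end{theorem}

\medskip
Parts (i) and (ii) are proved in Appendices~\ref{app:ach} and~\ref{app:con}. The restriction on $t$ in (ii) is needed only for the constant.

\begin{theorem}\label{thm:allt}
If $R_q(d)>0$, then there are positive constants $c$, $C$ and $m_0$ such that, for all $m\geq m_0$ and all $t\geq1$,
\[
c\,(m+t\sqrt m)\leq R(d,\ldots,d)\leq C\,(m+t\sqrt m)\ .
\]
\end{theorem}

\medskip
The square root has a simple explanation. Suppose that a packet is quantised to $L$ bits and sent in a sum of $k$ packets. Its share of the sum is $L/k$ bits. A given set of $k-1$ other decoders all hold the packet with probability $p^{k-1}$, so naming a suitable set costs about $k\kappa$ bits. The minimum of $L/k+k\kappa$ is $2\sqrt{L\kappa}$. Time-sharing between two quantisers then gives the envelope $\psi$.

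\begin{remark}
Removing side-information cannot lower the rate. The lower bounds therefore remain valid if decoder $l$ can see $W_j$ only when $j$ lies in a prescribed, publicly known set. Thus they apply to every unicast index-coding problem whose side-information suffers independent erasures that the other decoders do not observe.
\end{remark}

\subsection{Three Lemmas for the Converse}\label{sec:lemmas}

Fix a code of blocklength $n$. Index the packets by $V\triangleq[t]\times[n]$, and write $\mbf W=(W_v)_{v\in V}$ and $N\triangleq tn$. Decoder $l$ wants the packets in $V_l\triangleq\{l\}\times[n]$, and it holds those in a random set $A_l\subseteq V\setminus V_l$. For $v\in V_l$, the replica $\hat W_v$ is a function of $(M,A_l,W_{A_l})$. For $J\subseteq[t]$, write $V_J\triangleq\bigcup_{l\in J}V_l$ and $A_J\triangleq(A_l)_{l\in J}$. Define
\[
\Omega\triangleq(\mbf W,M),\qquad K_l\triangleq I(A_l;\Omega),\qquad K\triangleq\sum_{l=1}^tK_l\ .
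\]
Suppose that $\log|\set M|\leq\rho N$. The sets $A_l$ are independent of each other and of $\mbf W$, so $K\leq I(A_{[t]};M|\mbf W)$. Hence
\begin{equation}\label{eq:split}
I(\mbf W;M)+K\leq\rho N\ .
\end{equation}
The two terms play the roles of payload and header. Our task is to bound their \emph{product} from below.

In the first two lemmas, $F$ is any finite random variable on the same probability space. Define
\[
\imath_v(F)\triangleq\E_F[-\log q^m(W_v)]-H_F(W_v|\hat W_v)\ .
\]

\begin{lemma}\label{lem:packet}
Let $e_v\triangleq D(P_{W_v|F}\|q^m)$. Then $\E\sum_v e_v\leq I(\mbf W;F)$, and
\[
\imath_v(F)\geq mR_q\Big(\E_F\,\delta(W_v,\hat W_v)+\dmax\sqrt{e_v/m}\Big)\ .
\]
\end{lemma}
\begin{IEEEproof}
The first claim is the superadditivity of relative entropy with respect to a product law. For the second, work under the law given $F$. Let $(Z,\hat Z)$ be a uniformly chosen coordinate of $(W_v,\hat W_v)$. Then
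\[
\imath_v(F)\geq m\big(\E[-\log q(Z)]-H(Z|\hat Z)\big)\geq mI(Z;\hat Z)\ ,
\]
and $D(P_Z\|q)\leq e_v/m$. By Pinsker's inequality, there is a variable $Z'$ with law $q$ such that $\Pr[Z'\neq Z]\leq\sqrt{e_v/m}$ and $Z'$ is independent of $\hat Z$ given $Z$. Finally, $I(Z;\hat Z)\geq I(Z';\hat Z)\geq R_q(\E\delta(Z',\hat Z))$.
\end{IEEEproof}

\medskip
For $S\subseteq V$, define
\[
f_F(S)\triangleq\sum_{v\in S}\E_F[-\log q^m(W_v)]-H_F(W_S|W_{V\setminus S},M)\ .
\]

\begin{lemma}\label{lem:rank}
The function $f_F$ is non-decreasing and submodular, with $f_F(\emptyset)=0$ and $\E f_F(V)=I(\mbf W;M,F)$. For disjoint sets $T$ and $O$,
\begin{equation}\label{eq:incr}
f_F(T\cup O)-f_F(T)=\sum_{v\in O}\E_F[-\log q^m(W_v)]-H_F(W_O|W_{V\setminus(T\cup O)},M)\ .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Equation~\eqref{eq:incr} is the chain rule. Its right hand side is non-negative, and it does not increase when $T$ grows. The other claims follow from the definition.
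\end{IEEEproof}

\medskip
The distortion at decoder $l$ depends only on the law of $(\Omega,A_l)$. We may therefore redraw the sets $A_l$ in any way that preserves these laws, and then apply the decoders to the new sets. The next lemma uses this freedom to make several decoders avoid one common random set. It is a sequential coupling in the manner of Marton~\cite{Marton96}.

Fix $0<\gamma<(1-p)/2$, and put
\[
\kappa_\gamma\triangleq D(1-2\gamma\|p),\qquad C_0\triangleq\frac{4}{p(1-p)}\ .
\]
Note that $\kappa_\gamma>0$ and that $\kappa_\gamma\to\kappa$ as $\gamma\to0$. Fix a total order on $V$ and a set $\Lambda\subseteq V$. Under the original law, define
\[
\pi_{l,v}\triangleq\Pr\big[v\in A_l\,\big|\,\Omega,\ A_l\cap\{u:u<v\}\big],\qquad
\Phi_l\triangleq\{v\in\Lambda:\pi_{l,v}>1-\gamma\}\ .
\]
We regard these as functions of $(\Omega,A_l)$. Clearly $\Phi_l\cap V_l=\emptyset$. By the chain rule,
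\begin{equation}\label{eq:chain}
K_l=\sum_{v\notin V_l}\E D(\pi_{l,v}\|p),\qquad\text{and hence}\qquad \E|\Phi_l|\leq K_l/\kappa_\gamma\ .
\end{equation}

\begin{lemma}\label{lem:coupling}
Let $J\subseteq[t]$. Let $B$ contain each element of $\Lambda$ independently with probability $\gamma$, independently of $\Omega$. The sets $A_J$ can be redrawn so that, with $\Phi\triangleq\bigcup_{l\in J}\Phi_l$:
\begin{enumerate}
\item[(a)] for each $l\in J$, the pair $(\Omega,A_l)$ has its original law and is independent of $B\cap V_l$;
\item[(b)] $A_l\cap B\subseteq\Phi$ for each $l\in J$; and
\item[(c)] $I(\Omega;A_J,\Phi|B)\leq C_0\sum_{l\in J}K_l+H(\Phi)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Visit the elements $v\in V$ in order. When $v$ is reached, the numbers $\pi_{l,v}$ and the event $\{v\in\Phi\}$ have already been determined. Independently for each $l\in J$, put $v$ in $A_l$ with probability
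\begin{equation}\label{eq:kernel}
\begin{cases}
\pi_{l,v}, & \text{if } v\notin\Lambda\setminus\Phi,\\
0, & \text{if } v\in\Lambda\setminus\Phi \text{ and } v\in B,\\
\pi_{l,v}/(1-\gamma), & \text{if } v\in\Lambda\setminus\Phi \text{ and } v\notin B.
\end{cases}
\end{equation}
Claim (b) is immediate. For (a), condition on $\Omega$, on $B\cap V_l$ and on all earlier steps. If $v\in\Lambda\setminus V_l$, then $v\in B$ still has probability $\gamma$. So in every case $v$ enters $A_l$ with probability $\pi_{l,v}$.

For (c), let $Q(A_J|B,\Phi)$ be the product law obtained from~\eqref{eq:kernel} by replacing $\pi_{l,v}$ with $p$ for all $v\notin V_l$. Since $\Phi$ is a function of $(\Omega,A_J)$,
\[
I(\Omega;A_J,\Phi|B)\leq\E\log\frac{P(A_J|\Omega,B)}{P(\Phi)\,Q(A_J|B,\Phi)}\ .
\]
The right hand side equals $H(\Phi)$ plus one expected binary relative entropy for each $l\in J$ and $v\notin V_l$. By~\eqref{eq:pinsker},
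\[
D\Big(\frac{\pi}{1-\gamma}\Big\|\frac{p}{1-\gamma}\Big)\leq\frac{2(\pi-p)^2}{p(1-\gamma-p)}\leq C_0D(\pi\|p)\qquad\text{for }\pi\leq1-\gamma\ .
\]
Each term is thus at most $C_0\E D(\pi_{l,v}\|p)$, and~\eqref{eq:chain} completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:allt}}

The upper bound is proved in Appendix~\ref{app:ach}. We also have $R(d,\ldots,d)\geq mR_q(d)$, because $W_1$ is independent of $Y_1$. It remains to prove a lower bound of order $t\sqrt m$.

Choose $x\in(0,1/2)$ so small that $R_q(d_x)>0$, where $d_x\triangleq(d+x)/(1-x)+x$. Choose $c>0$ such that
\begin{equation}\label{eq:c}
c^2<x(1-x)\gamma\kappa_\gamma R_q(d_x)\ .
\end{equation}
Suppose that some code has $\log|\set M|\leq\rho N$ with $\rho=c\sqrt m$, and $\Delta_l\leq d+x$ for all $l$. We show that this is impossible once $m$ exceeds a threshold that does not depend on $t$ or $n$.

Let $J$ contain each decoder independently with probability $\theta\triangleq x\kappa_\gamma/\rho$. Given $J$, apply Lemma~\ref{lem:coupling} with $\Lambda=V$, and put $F\triangleq(J,B,A_J,\Phi)$. Since $H(\Phi|J)\leq N$ and $K\leq\rho N$,
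\begin{equation}\label{eq:leak2}
I(\Omega;F)\leq C_0\theta K+N\leq C_1N,\qquad C_1\triangleq C_0x\kappa_\gamma+1\ .
\end{equation}

Let $S\triangleq(B\cap V_J)\setminus\Phi$. By (b), no decoder in $J$ holds a packet of $S$. Hence $\hat W_S$ is a function of $(M,F,W_{V\setminus S})$. Lemma~\ref{lem:rank} now gives
\begin{equation}\label{eq:S}
(\rho+C_1)N\geq I(\mbf W;M,F)\geq\E f_F(S)\geq\E\sum_{v\in S}\imath_v(F)\ .
\end{equation}

The event $\{v\in\Phi_l\}$ is decided before the construction looks at whether $v\in B$. Also, $\Phi_l\cap V_l=\emptyset$. Therefore, by~\eqref{eq:chain},
\[
\E|B\cap V_J\cap\Phi|\leq\gamma\theta^2K/\kappa_\gamma\leq x\gamma\theta N\ ,
\]
and so $\E|S|\geq(1-x)\gamma\theta N$. By (a), the expected total distortion on $B\cap V_J$ is at most $\gamma\theta N(d+x)$, and the same bound holds on its subset $S$. Lemma~\ref{lem:packet}, \eqref{eq:leak2} and Jensen's inequality give
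\[
\E\sum_{v\in S}\imath_v(F)\geq(1-x)\gamma\theta N\,m\,R_q\bigg(\frac{d+x}{1-x}+\dmax\sqrt{\frac{C_1}{(1-x)\gamma\theta m}}\bigg)\ .
\]
As $\theta m\to\infty$, the argument of $R_q$ is eventually at most $d_x$. Then~\eqref{eq:S} becomes
\[
c\sqrt m+C_1\geq x(1-x)\gamma\kappa_\gamma R_q(d_x)\,\sqrt m/c\ ,
\]
which contradicts~\eqref{eq:c} for large $m$. \hfill$\square$

\section{Main Results for $\set R(\mbf d)$}\label{sec:sr}

To first order, the $t$ stages can all be optimal at once.

\begin{theorem}\label{thm:sr}
Suppose that $t/\sqrt m\to\infty$ and $(\log t)/m^{1/4}\to0$. There is a sequence $\epsilon_m\to0$ such that, for every $\mbf d$, each $\mbf r\in\set R(\mbf d)$ satisfies
\[
\sum_{k=1}^lr_k\geq2\sqrt{m\kappa}\,\sum_{k=1}^l\psi(d_k)-\epsilon_mt\sqrt m,\qquad\forall\, l\in[t]\ .
\]
Conversely, each $\mbf r\in\mathbb R_+^t$ that satisfies these inequalities with $+\epsilon_m$ in place of $-\epsilon_m$ belongs to $\set R(\mbf d)$.
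\end{theorem}
\begin{IEEEproof}
The inequality for $l=1$ is absorbed by the error term. For $l\geq2$, condition on every packet and erasure bit that involves an index greater than $l$. What remains is a code for $l$ decoders with message $(M_1,\ldots,M_l)$. Apply the bound~\eqref{eq:final} of Appendix~\ref{app:con}, which is uniform over $2\leq l\leq t$. Then average over the conditioning, using the convexity of $\psi$, and let $\gamma\to0$.

For the coding part, divide the decoders into consecutive blocks of size $s$, where $s/\sqrt m\to\infty$ and $s/t\to0$. Apply Theorem~\ref{thm:main}(i) to each block, and send its message on the channel of its first decoder. The block that contains decoder $l$ costs $O(s\sqrt m)=o(t\sqrt m)$, even if it is incomplete. The cumulative rates therefore meet the stated bounds. Moving rate to channels of lower index gives all remaining tuples.
\end{IEEEproof}

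\section{Lossless Source Coding with Private Messages}\label{sec:lossless}

Take $q$ uniform on $\{0,1\}$, Hamming distortion and $\mbf d=\mbf 0$, and write $L=m$. This is an instance of the private-message problem of~\cite[Sec.~V]{TCG}. It is also index coding on a random directed graph that is drawn afresh for each letter, where each decoder knows only its own neighbours.

\begin{corollary}\label{cor:lossless}
If $t/\sqrt L\to\infty$ and $(\log t)/L^{1/4}\to0$, then
\[
R(\mbf 0)=(2+o(1))\,t\sqrt{L\log(1/p)}\ .
\]
For all $t$, $R(\mbf 0)$ has order $L+t\sqrt L$.
\end{corollary}

\medskip
Sending the packets separately costs $tL$. The best possible gain from coded multicasting is thus asymptotic to $\frac12\sqrt{L/\log(1/p)}$ in the stated range, and it is $O(\sqrt L)$ however many decoders there are.

\begin{remark}
The usual converse for this problem orders the decoders and gives each one the side-information of its predecessors~\cite{BBJK,UW1}. Here it yields
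\[
\sum_{l=1}^tH(W_l|W_1,\ldots,W_{l-1},Y_1,\ldots,Y_l)=L\sum_{l=1}^t(1-p)^{l-1}\leq\frac Lp\ .
\]
This falls short of Corollary~\ref{cor:lossless} by a factor of order $t/\sqrt L$.
\end{remark}

\begin{remark}
Inequalities~\eqref{eq:split} and~\eqref{eq:product} also describe the optimal codes. If a sequence of codes attains the rate in Corollary~\ref{cor:lossless} with vanishing distortion, then $I(\mbf W;M)$ and $I(A_{[t]};M|\mbf W)$ are each $(\frac12+o(1))\log|\set M|$.
\end{remark}

\section{Conclusion}

We determined $R(\mbf d)$ and $\set R(\mbf d)$ to first order for many decoders whose independent packet erasures are known to the encoder but not to one another. The rate per decoder grows as the square root of the packet length, and no code avoids this cost. Two questions about this source are left open. One is whether the constant in Theorem~\ref{thm:main} persists when $\log t$ is not $o(m^{1/4})$. The other is the exact rate at a fixed packet length.

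\appendices

\section{Proof of Theorem~\ref{thm:main}(i)}\label{app:ach}

The sums below are those of Maddah-Ali and Niesen~\cite{MN1}. Assigning each packet to a fixed-size subset of the decoders that hold it resembles the ``pull-down'' step of Shanmugam et al.~\cite{Shan}. We choose this subset from a short random list, so that it is cheap to describe.

\subsection{Code Construction}

Fix a distortion $d$ and a number $0<\eta<p/2$. Put
\[
R'\triangleq R_q(d)+\eta,\qquad \kappa'\triangleq\log\frac1{p-2\eta},\qquad k\triangleq\big\lceil\sqrt{mR'/\kappa'}\big\rceil,\qquad g\triangleq\lceil k/\eta\rceil\ .
\]
We first construct a code for a group of $g$ decoders.

Since $R'>R_q(d)$, for large $m$ there is a codebook of at most $2^{mR'}$ words in $\hat{\set Z}^m$ with the following property~\cite{Marton74}. The probability that a packet has no codeword within distortion $d$ decays exponentially in $m$.

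For each packet, draw a list of $\lceil g2^{k\kappa'}\rceil$ independent, uniformly random sets of $k-1$ group members other than the packet's owner. Reveal these lists to the encoder and to all decoders.

\subsection{Encoding}

Call a packet \emph{regular} if it has a codeword within distortion $d$ and some set in its list consists of decoders that hold it. Its \emph{designated set} is the first such set.

For each packet, the encoder sends the position of the designated set in the list, or else a flag followed by the uncoded packet. Then, for each set $\Sigma$ of $k$ members and each $j\in\Sigma$, it forms a queue. The queue contains the codeword indices of the regular packets with owner $j$ and designated set $\Sigma\setminus\{j\}$. The encoder sends the modulo-two sum of the $k$ queues of $\Sigma$, padded with zeros to equal length.

\subsection{Decoding}

From the list positions, every decoder learns which packets lie in which queues. Decoder $j\in\Sigma$ holds every packet in the other $k-1$ queues of $\Sigma$. It computes their codeword indices, subtracts them, and recovers its own queue. Every packet is thus reconstructed to within distortion $d$.

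\subsection{Error Analysis}

Except with probability $e^{-\Omega(g)}$, a packet is held by at least $(p-\eta)g$ members. In that case each set in its list is suitable with probability at least $(p-2\eta)^k=2^{-k\kappa'}$, because $k\leq\eta g$. The whole list then fails with probability at most $e^{-g}$. Irregular packets therefore cost $o(1)$ bits per packet on average.

By symmetry, the designated set of a regular packet is uniformly distributed. As $n\to\infty$, with probability tending to one, every queue has length at most $n/\binom{g-1}{k-1}+o(n)$ and the irregular packets have their expected frequency, up to $o(1)$. We may fix lists for which this remains true. We then obtain a fixed-length code by declaring an error in all other cases.

\subsection{Rate Constraints}

There are at most $\binom gk n/\binom{g-1}{k-1}+o(n)=ng/k+o(n)$ sums of indices. The rate per decoder is therefore at most
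\begin{equation}\label{eq:group}
\frac{\lceil mR'\rceil}{k}+k\kappa'+O(\log g)=2\sqrt{mR'\kappa'}+o(\sqrt m)\ .
\end{equation}
A group with fewer than $g$ members can be completed with simulated members, at a total rate of $O(m)$. Dividing $t$ decoders into groups now gives the upper bound in Theorem~\ref{thm:allt}.

For a general tuple $\mbf d$, round each $d_l$ down to a fixed finite grid that contains zero. Choose the grid so fine that $\psi(d_l)$ increases by at most $\eta$. At each grid point $d$, we can write
\[
\psi(d)=\alpha\sqrt{R_q(d')}+(1-\alpha)\sqrt{R_q(d'')},\qquad \alpha d'+(1-\alpha)d''\leq d\ .
\]
Serve the decoders at this grid point with the group code for $d'$ on a fraction $\alpha$ of the letters, and with the group code for $d''$ on the rest. Only $O(1)$ groups are incomplete, so~\eqref{eq:group} gives
\[
R(\mbf d)\leq2\sqrt{m\kappa'}\sum_{l=1}^t\big(\psi(d_l)+\eta+\sqrt\eta\big)+o(t\sqrt m)+O(m)\ .
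\]
The last term is $o(t\sqrt m)$. Letting $\eta\to0$ completes the proof. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{app:con}

We use the notation of Section~\ref{sec:lemmas}. We may assume that $\rho=O(\sqrt m)$, since otherwise there is nothing to prove. By~\eqref{eq:split}, $K=O(N\sqrt m)$. Fix $\gamma$ as in Section~\ref{sec:lemmas}, and put
\[
\theta\triangleq(m^{1/4}\log t)^{-1/2},\qquad h\triangleq\lceil\theta^{2/3}m^{5/12}\rceil\ .
\]
The hypothesis on $t$ gives $\theta m^{1/4}\to\infty$ and $h\to\infty$, and also
\begin{equation}\label{eq:params}
\theta\log t\to0,\qquad \frac{h}{\theta\sqrt m}\to0,\qquad\frac{\theta m}{h^3}\to0\ .
\end{equation}
All error terms below are uniform in $n$ and in the code. They remain valid, with the same $\theta$ and $h$, for any number of decoders between $2$ and $t$.

The plan is to attach to decoder $l$ a \emph{core} $\Gamma_l$ of at most about $K_l/\kappa$ packets. Its pattern can then be made to avoid a sparse random set $B$, except on the core and on a negligible remainder. The core must not depend on $B$, and we arrange this with the pinning argument of~\cite{Montanari,RT}. We then sort the packets by the number of cores that contain them. This step combines a Shearer-type inequality~\cite{CGFS} with the counting used for uncoded caches in~\cite{WTP,YMA}.

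\subsection{Construction of the Cores}

Give the elements $v\in V$ iid uniform labels $\tau_v\in[h]$, independently of everything else. Order $V$ by label, breaking ties in a fixed way. Let $\Pi_i\triangleq\{v:\tau_v\leq i\}$. For $v\notin V_l$, define
\[
\pi^i_{l,v}\triangleq\Pr\big[v\in A_l\,\big|\,\Omega,\tau,\ A_l\cap(\Pi_i\setminus\{v\})\big],\qquad
k(i)\triangleq\sum_{l=1}^t\sum_{v\notin V_l}\E D(\pi^i_{l,v}\|p)\ .
\]
The variables $\pi^i_{l,v}$ do not depend on $\tau_v$, and $k(i)$ is non-decreasing by convexity.

Suppose that $\tau_v=i+1$. The predecessors of $v$ then include $\Pi_i$ and are contained in $\Pi_{i+1}\setminus\{v\}$. So, given $\tau$, the triple $(\pi^i_{l,v},\pi_{l,v},\pi^{i+1}_{l,v})$ is a martingale. In particular, \eqref{eq:chain} gives $K\geq h^{-1}\sum_{i=0}^{h-1}k(i)$.

With $i_0\triangleq\lfloor\gamma h\rfloor$, it follows that $k(i_0)\leq K/(1-\gamma)$. Hence we can fix $0\leq i<i_0$ such that
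\begin{equation}\label{eq:pin}
k(i)\leq\frac K{1-\gamma},\qquad k(i+1)-k(i)\leq\frac{K}{(1-\gamma)i_0}\ .
\end{equation}
Put $\Pi\triangleq\Pi_i$ and $\Lambda\triangleq\{v:\tau_v=i+1\}$, and define $\Phi_l$ using this $\Lambda$. The core and the remainder are
\[
\Gamma_l\triangleq\{v\notin\Pi\cup V_l:\ \pi^i_{l,v}>1-2\gamma\},\qquad E_l\triangleq\Phi_l\setminus\Gamma_l\ .
\]
The core is a function of $(\Omega,\Pi,A_l\cap\Pi)$. By~\eqref{eq:pin},
\begin{equation}\label{eq:core}
\sum_l\E|\Gamma_l|\leq\frac{K}{(1-\gamma)\kappa_\gamma}\ .
\end{equation}

If $v\in E_l$, then $\tau_v=i+1$ and $\pi_{l,v}-\pi^i_{l,v}>\gamma$. The martingale property and~\eqref{eq:pinsker} give
\[
\Pr[v\in E_l]\leq\frac{\E(\pi^{i+1}_{l,v}-\pi^i_{l,v})^2}{h\gamma^2}\leq\frac{\E D(\pi^{i+1}_{l,v}\|p)-\E D(\pi^i_{l,v}\|p)}{h\gamma^2}\ .
\]
Summing and using~\eqref{eq:pin},
\begin{equation}\label{eq:rem}
\sum_l\E|E_l|=O(N\sqrt m/h^2)\ .
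\end{equation}

Any random set $S\subseteq V$ satisfies $H(S)\leq\E|S|\log t+2n$, by comparison with iid Bernoulli$(1/t)$ membership. Thus~\eqref{eq:chain} and~\eqref{eq:core} give
\begin{equation}\label{eq:ident}
\sum_l\big(H(\Gamma_l)+H(\Phi_l)\big)=O(N\sqrt m\log t)\ .
\end{equation}

\subsection{Redrawing the Side-Information}

Let $B$ contain each element of $\Lambda$ independently with probability $\gamma$. Given $\tau$, apply Lemma~\ref{lem:coupling} to each decoder \emph{separately}. Use the same $\Omega$ and $B$ for all decoders, but independent auxiliary randomness. Then $A_l\cap B\subseteq\Phi_l$, and $(\Omega,A_l)$ has its original law and is independent of $\tau$. In particular, \eqref{eq:core}--\eqref{eq:ident} still hold.

Independently, let $J$ contain each decoder with probability $\theta$. Define
\[
F\triangleq\big(J,\ \Pi,\ (\Gamma_l)_{l\in J}\big)\ .
\]
The sets $A_l\cap\Pi$ are drawn before $\Lambda$ is reached. They are drawn independently from their original laws given $\Omega$. This has two consequences.
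\begin{enumerate}
\item[\textbf{(P1)}] Given $F$, the set $B$ is independent of $\Omega$. It contains each element of $V\setminus\Pi$ independently with probability $1/a$, where $a\triangleq(h-i)/\gamma$. Note that $h\leq a\leq h/\gamma$.
\item[\textbf{(P2)}] Given $(\Omega,\Pi)$, the cores $(\Gamma_{l'})_{l'\neq l}$ are independent of $(\tau,B,A_l)$.
\end{enumerate}
By~\eqref{eq:ident} and~\eqref{eq:params},
\begin{equation}\label{eq:leak}
I(\Omega;F)\leq\theta\sum_lH(\Gamma_l)=O(\theta N\sqrt m\log t)=o(N\sqrt m)\ .
\end{equation}

Write $f\triangleq f_F$ and $\imath_v\triangleq\imath_v(F,B)$. By (P1), we also have $f=f_{(F,B)}$. Let
\[
b_v\triangleq\big|\{l\in J:v\in\Gamma_l\}\big|
\]
be the number of cores that contain $v$. For each integer $j\geq0$ and each $l\in J$, define
\begin{align*}
U_j&\triangleq\{v\notin\Pi:b_v\leq j\}, & S_j&\triangleq B\cap U_j,\\
O_{l,j}&\triangleq U_j\cap V_l, & T_{l,j}&\triangleq S_j\setminus(\Gamma_l\cup V_l)\ .
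\end{align*}
We bound the sum
\[
G_j\triangleq\sum_{l\in J}\big[f(T_{l,j}\cup O_{l,j})-f(T_{l,j})\big]
\]
from below and from above.

\subsection{A Lower Bound from Decoding}

Condition on a value of $J$ that contains $l$, and abbreviate $T=T_{l,j}$ and $O=O_{l,j}$. We have $A_l\cap O=\emptyset$ and $A_l\cap T\subseteq E_l$. So $\hat W_O$ is a function of
\[
Z_l\triangleq(M,F,B,W_{V\setminus(T\cup O)})\qquad\text{and}\qquad\Xi_l\triangleq(A_l,\Phi_l,W_{E_l})\ .
\]
Therefore, by~\eqref{eq:incr},
\[
\E\big[f(T\cup O)-f(T)\big]\geq\E\sum_{v\in O}\imath_v-I(W_O;\Xi_l|Z_l)\ .
\]
The last term satisfies
\begin{align*}
I(W_O;\Xi_l|Z_l)&\leq I(\mbf W;A_l,\Phi_l|M,F,B)+m\log|\set Z|\cdot\E|E_l|\\
&\leq I(\Omega;A_l,\Phi_l,\Gamma_l|\tau,B)+m\log|\set Z|\cdot\E|E_l|\\
&\leq C_0K_l+H(\Phi_l)+H(\Gamma_l)+m\log|\set Z|\cdot\E|E_l|\ \triangleq\ \xi_l\ .
\end{align*}
The second step uses the chain rule, (P2), and the independence of $(\tau,B)$ and $\Omega$. The third step is Lemma~\ref{lem:coupling}(c). Summing over $l\in J$ and averaging over $J$,
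\begin{equation}\label{eq:lower}
\E G_j\geq\E\sum_{v\in U_j\cap V_J}\imath_v-\theta\sum_{l=1}^t\xi_l\ .
\end{equation}
By~\eqref{eq:rem}, \eqref{eq:ident} and~\eqref{eq:params},
\begin{equation}\label{eq:xi}
\frac\theta a\sum_l\xi_l=O\Big(\frac{\theta\log t}{h}+\frac{\theta m}{h^3}\Big)N\sqrt m=o(N\sqrt m)\ .
\end{equation}

\subsection{An Upper Bound from Submodularity}

List the elements of $B$ in non-decreasing order of $b_v$. Let $g_v\geq0$ be the increase in $f$ when $v$ is added to its predecessors in this list. Each $S_j$ is an initial segment, so $f(S_j)=\sum_{v\in S_j}g_v$. Submodularity gives $f(T)\geq\sum_{v\in T}g_v$ for every $T\subseteq B$. Hence
\begin{align*}
f(T_{l,j}\cup O_{l,j})-f(T_{l,j})&\leq\big[f(S_j\cup O_{l,j})-f(S_j)\big]+\big[f(S_j)-f(T_{l,j})\big]\\
&\leq\sum_{v\in O_{l,j}\setminus S_j}\big[f(S_j\cup\{v\})-f(S_j)\big]+\sum_{v\in S_j\cap(\Gamma_l\cup V_l)}g_v\ .
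\end{align*}
The sets $O_{l,j}$ are disjoint subsets of $U_j$, so
\[
G_j\leq\sum_{v\in U_j\setminus S_j}\big[f(S_j\cup\{v\})-f(S_j)\big]+\sum_{v\in S_j}(b_v+1)g_v\ .
\]

Given $F$, the function $f$ and the set $U_j$ are fixed. By (P1), $S_j$ contains each element of $U_j$ independently with probability $1/a$. The expectation of the first sum is therefore
\[
(a-1)\,\E\sum_{v\in S_j}\big[f(S_j)-f(S_j\setminus\{v\})\big]\leq(a-1)\,\E f(S_j)\ ,
\]
where the inequality follows from submodularity. We conclude that
\begin{equation}\label{eq:upper}
\E G_j\leq\E\sum_{v\in S_j}(b_v+a)g_v\ .
\end{equation}

\subsection{Rate Constraints}

Multiply~\eqref{eq:lower} and~\eqref{eq:upper} by $(j+a)^{-1}-(j+1+a)^{-1}$, and sum over $j\geq0$. For a given $v$, the weights with $j\geq b_v$ add up to $1/(b_v+a)$. Writing $O\triangleq V_J\setminus\Pi$, we obtain
\begin{equation}\label{eq:payload}
\E\sum_{v\in O}\frac{\imath_v}{b_v+a}\leq\E f(B)+\frac\theta a\sum_l\xi_l\leq I(\mbf W;M)+o(N\sqrt m)\ ,
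\end{equation}
where the last step uses Lemma~\ref{lem:rank}, \eqref{eq:leak} and~\eqref{eq:xi}.

Next, $J$ is independent of the cores, and $\Gamma_l\cap V_l=\emptyset$. So~\eqref{eq:core} and~\eqref{eq:params} give
\begin{equation}\label{eq:header}
\E\sum_{v\in O}(b_v+a)\leq\theta^2\sum_l\E|\Gamma_l|+\theta Na\leq\theta^2\,\frac{K+o(N\sqrt m)}{(1-\gamma)\kappa_\gamma}\ .
\end{equation}

Finally, apply Lemma~\ref{lem:packet} with $(F,B)$ in place of $F$, and put $y_v\triangleq\dmax\sqrt{e_v/m}$. Since $\psi\leq\sqrt{R_q}$ and $\psi$ is convex,
\[
\sqrt{\imath_v/m}\geq\psi\big(\E_{(F,B)}\delta(W_v,\hat W_v)\big)-\psi(0)+\psi(y_v)\ .
\]
The event $\{v\in O\}$ is determined by $F$. It has probability $\theta(1-i/h)\geq\theta(1-\gamma)$, and it is independent of $(W_v,\hat W_v)$. Moreover, $I(\mbf W;F,B)=I(\mbf W;F)$ by (P1). So, by~\eqref{eq:leak},
\[
\frac{\E\sum_{v\in O}y_v}{\E|O|}\leq\dmax\sqrt{\frac{I(\mbf W;F)}{m\,\E|O|}}=O\Big(\frac{\sqrt{\log t}}{m^{1/4}}\Big)=o(1)\ .
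\]
Put $\bar\psi\triangleq t^{-1}\sum_l\psi(\Delta_l)$. Jensen's inequality and the continuity of $\psi$ give
\begin{equation}\label{eq:root}
\E\sum_{v\in O}\sqrt{\imath_v}\geq\theta(1-\gamma)N\sqrt m\,\big(\bar\psi-o(1)\big)^+\ .
\end{equation}

By the Cauchy--Schwarz inequality, the square of the left hand side of~\eqref{eq:root} is at most the product of the left hand sides of~\eqref{eq:payload} and~\eqref{eq:header}. This is the product bound that we wanted:
\begin{equation}\label{eq:product}
\big(I(\mbf W;M)+o(N\sqrt m)\big)\big(K+o(N\sqrt m)\big)\geq(1-\gamma)^3\kappa_\gamma\,N^2m\,\Big[\big(\bar\psi-o(1)\big)^+\Big]^2\ .
\end{equation}
Combining~\eqref{eq:product} with~\eqref{eq:split} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:final}
\rho\geq2(1-\gamma)^{3/2}\sqrt{m\kappa_\gamma}\;\bar\psi-o(\sqrt m)\ .
\end{equation}
This holds for every code, so the continuity of $\psi$ turns it into a bound on $R(\mbf d)/t$. Since $\psi$ is bounded and $\kappa_\gamma\to\kappa$, letting $\gamma\to0$ completes the proof. \hfill$\square$

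\end{document}
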